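\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof:}~}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title[Stabilization of the heat equation]{Stabilization of the heat equation without maximal volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete manifold with nonnegative Ricci curvature and maximal volume growth, P. Li proved that a bounded solution of the heat equation converges for large time exactly when the averages of its initial value over large balls converge. In this paper we determine all manifolds with nonnegative Ricci curvature on which this criterion is valid. Using G. Xu's reduction of the heat kernel to possibly collapsed tangent cones at infinity, we prove that it is valid if and only if the renormalized measure of every such cone splits in polar coordinates. We also express this condition through the Wasserstein distance between concentric spheres of the manifold. As an application, the criterion holds on all surfaces. In every dimension $n\geq3$ we construct manifolds of nonnegative sectional curvature, with volume growth arbitrarily close to maximal, on which both halves of the criterion are false.
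\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a complete connected noncompact Riemannian manifold with $n\geq2$ and $Rc\geq0$. Its volume measure is $\mu$ and its heat kernel is $H$. For $f\in L^\infty(M)$, the problem
\[
\Big(\frac{\partial}{\partial t}-\Delta\Big)u=0\quad\text{on }M\times(0,\infty),\qquad u(\cdot,0)=f
\]
has exactly one bounded solution, namely $u(x,t)=\int_MH(x,z,t)f(z)\,d\mu(z)$. The stabilization problem asks for which $f$ this solution has a limit as $t\to\infty$.

Fix $o\in M$, and write $r=d(o,\cdot)$, $B(s)=\{r\leq s\}$ and $V(s)=\mu(B(s))$. We compare the two averages
\[
\cH f(t)=u(o,t),\qquad \cA f(s)=\frac1{V(s)}\int_{B(s)}f\,d\mu .
\]
The existence and the values of their limits at infinity do not depend on $o$. This follows from the estimate $|\nabla u|\leq\|f\|_\infty/\sqrt{2t}$ and the Bishop--Gromov inequality.

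P. Li and S.-T. Yau \cite{LY} proved that
\begin{equation}\label{LY}
\frac{C(n)^{-1}}{V(\sqrt t)}\,e^{-\frac{r^2}{3t}}\leq H(o,\cdot,t)\leq\frac{C(n)}{V(\sqrt t)}\,e^{-\frac{r^2}{5t}} .
\end{equation}
Hence for $f\geq0$ one of the two averages tends to zero if and only if the other does. For general $f$ there are cancellations, which (\ref{LY}) cannot detect. On $\R^n$ the problem was solved by V. Repnikov and S. Eidel'man \cite{RE}, and Li extended their result to manifolds of maximal volume growth, that is, with $\lim_{s\to\infty}s^{-n}V(s)>0$.

\begin{theorem}[P. Li \cite{Li}]\label{thm Li}
If $M$ has maximal volume growth, then for all $f\in L^\infty(M)$ and $\ell\in\R$,
\[
\lim_{t\to\infty}\cH f(t)=\ell\quad\Longleftrightarrow\quad\lim_{s\to\infty}\cA f(s)=\ell .
\]
\end{theorem}

In the same paper and under the same hypothesis, Li showed that $V(\sqrt t)H(x,z,t)$ converges as $t\to\infty$. Y. Ding \cite{Ding} explained this by passing to tangent cones at infinity. G. Xu \cite{Xu} carried the argument over to collapsed tangent cones, equipped with the renormalized measures of J. Cheeger and T. Colding \cite{CC1}. He found that $V(\sqrt t)H(x,z,t)$ need not converge without maximal volume growth.

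Xu's work does not treat Theorem \ref{thm Li}. To our knowledge, the corresponding question for that theorem has remained open.

\begin{question}\label{ques}
Is Theorem \ref{thm Li} true without maximal volume growth? If not, on which manifolds is it true?
\end{question}

We separate the Abelian and the Tauberian half of the criterion. Each of the following properties of $M$ is required for all $f\in L^\infty(M)$ and $\ell\in\R$.

\smallskip
\textbf{Property (A)}: if $\cA f(s)\to\ell$, then $\cH f(t)\to\ell$.

\textbf{Property (T)}: if $\cH f(t)\to\ell$, then $\cA f(s)\to\ell$.

\smallskip
\textbf{Blow Down Setup}: Given $R_i\to\infty$, let $M_i$ be $M$ with the distance $R_i^{-1}d$ and the measure $\nu_i=\mu/V(R_i)$. By \cite{CC1}, a subsequence of $(M_i,o,\nu_i)$ converges in the pointed measured Gromov--Hausdorff sense to a space $(X,o,\nu)$. We call $(X,o,\nu)$ a \emph{tangent cone at infinity}, although it need not be a metric cone. On $X$ we again write $r$ for the distance from $o$, and we put $v(s)=\nu(\{r\leq s\})$.

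\begin{definition}\label{def polar}
Let $\mathscr R$ be the compact space of unit speed rays in $X$ issuing from $o$. We say that $\nu$ \textbf{splits in polar coordinates} if there is a probability measure $\mathbf q$ on $\mathscr R$ such that
\[
\int_X\phi\,d\nu=\int_{\mathscr R}\int_0^\infty\phi(\gamma(s))\,dv(s)\,d\mathbf q(\gamma),\qquad\phi\in C_c(X).
\]
\end{definition}

For example, a metric cone with vertex $o$ and a conic measure in the sense of \cite{Xu2} has this property.

Let $m_s$ be the normalized area measure of the sphere $\{r=s\}\subset M$, defined precisely in Section \ref{S2}. Let $W_1$ be the $L^1$-Wasserstein distance. For $\lambda>1$ we always have $W_1(m_s,m_{\lambda s})\geq(\lambda-1)s$. Our main result answers Question \ref{ques}.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item $M$ has both Properties (A) and (T).
\item $M$ has Property (A).
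\item On every tangent cone at infinity, $\nu$ splits in polar coordinates.
\item For every $\lambda>1$,
\[
\lim_{R\to\infty}\frac1R\int_0^R\frac{W_1(m_s,m_{\lambda s})}{s}\,ds=\lambda-1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{reduction} gives a necessary and sufficient condition for Property (T) alone. We do not know whether (T) implies (A).
\end{remark}

The starting point of the proof is Xu's theorem that the rescaled heat kernels converge to the heat kernel of $(X,\nu)$, whether or not collapse occurs. We let the initial value converge weakly at the same time. For parabolic equations on $\R^n$, rescaling arguments for stabilization go back to S. Kamin \cite{Kamin} and V. Zhikov \cite{Zhikov}.

Two further points are needed here. First, an obstruction on a single tangent cone has to be turned into one function on $M$ that is controlled at \emph{all} large scales. We do this with cut-off functions that vary slowly in $\log r$. Second, the heat kernel of a collapsed cone is in general not Gaussian, so the classical Tauberian theorems do not apply. We replace them by a uniqueness theorem for a singular Sturm--Liouville operator.

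Theorem \ref{main} extends Li's criterion to many manifolds with collapsed tangent cones.

\begin{cor}\label{cor1}
Properties (A) and (T) hold in each of the following cases:
\begin{enumerate}
\item $\lim_{s\to\infty}V(2s)/V(s)=2^n$;
\item the volume density in polar coordinates at $o$ does not depend on the direction;
\item $n=2$.
\end{enumerate}
\end{cor}

Case (1) contains Theorem \ref{thm Li}, and it also allows growth such as $V(s)\sim s^n/\log s$. Case (2) contains the example in Section 9 of \cite{Xu}, on which $V(\sqrt t)H$ has no limit. So the failure of Li's heat kernel limit does not by itself obstruct stabilization. For products the condition is more restrictive.

\begin{cor}\label{cor2}
Let $N$ be complete and noncompact with $Rc\geq0$. Then $N\times\R$ has Property (A) if and only if, on every tangent cone at infinity of $N$, the measure splits in polar coordinates and $v(s)=s^\kappa$ for some $\kappa>0$.
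\end{cor}

Finally, no weaker lower bound for the volume can replace maximal volume growth in Theorem \ref{thm Li}, even under nonnegative sectional curvature.

\begin{theorem}\label{example}
Let $n\geq3$, and let $\omega$ be a positive function with $\omega(s)\to\infty$ as $s\to\infty$. There is a complete metric on $\R^n$ with nonnegative sectional curvature and with $V(s)\geq s^n/\omega(s)$ for large $s$, and there are bounded smooth functions $f_1,f_2$, such that
\begin{align*}
&\lim_{s\to\infty}\cA f_1(s)=0,&&\varliminf_{t\to\infty}\cH f_1(t)<\varlimsup_{t\to\infty}\cH f_1(t),\\
&\lim_{t\to\infty}\cH f_2(t)=0,&&\varliminf_{s\to\infty}\cA f_2(s)<\varlimsup_{s\to\infty}\cA f_2(s).
\end{align*}
\end{theorem}

By Corollary \ref{cor1}, the restriction $n\geq3$ is necessary. As in \cite{CC1} and \cite{Xu}, the example is obtained by changing a warping function at a sparse sequence of radii. In \cite{Xu} the effect comes from two cones with different measures. Here it comes from a single cone, which records the transition itself.

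The paper is organized as follows. Section \ref{S2} collects volume estimates and the results on limit spaces that we quote. In Section \ref{S3} we pass spherical measures and both averages to the limit. In Section \ref{S4} we reduce Properties (A) and (T) to statements about tangent cones. Section \ref{S5} contains the uniqueness theorem and the geometric description of cones with a radial heat kernel. Theorem \ref{main} and its corollaries are proved in Section \ref{S6}, and Theorem \ref{example} in Section \ref{S7}.

\section{Preliminaries on polar coordinates and limit spaces}\label{S2}

For a unit vector $\theta\in T_oM$ put $\gamma_\theta(s)=\exp_o(s\theta)$. Let $\cJ(s,\theta)$ be the volume density in polar coordinates, set equal to zero from the cut point on. By Bishop's inequality,
\begin{equation}\label{bishop}
s\mapsto s^{1-n}\cJ(s,\theta)\quad\text{is nonincreasing.}
\end{equation}
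Let $A(s)=\int\cJ(s,\theta)\,d\theta$, so that $V(s)=\int_0^sA$. Let $m_s$ be the image of $A(s)^{-1}\cJ(s,\theta)\,d\theta$ under $\theta\mapsto\gamma_\theta(s)$. Then $\mu=\int_0^\infty m_s\,A(s)\,ds$.

\begin{lemma}\label{lem vol}
There is $\delta=\delta(n)\in(0,1)$ such that for all $s,t,R>0$,
\begin{gather}
\delta V(s)\leq sA(s)\leq nV(s),\label{AV}\\
\delta\min\{s^{\delta-1},s^{n-1}\}\leq\frac{RA(Rs)}{V(R)}\leq n\max\{s^{\delta-1},s^{n-1}\},\label{Ai}\\
\int_M\Big|\log\frac r{\sqrt t}\Big|\,H(o,\cdot,t)\,d\mu\leq C(n).\label{logmoment}
\end{gather}
\end{lemma}

\pf The upper bound in (\ref{AV}) follows from (\ref{bishop}). For the lower bound choose $x$ with $r(x)=2s$. The open ball of radius $s$ about $x$ lies in $B(3s)\setminus B(s)$, and by Bishop--Gromov its volume is at least $3^{-n}V(s)$. Hence
\[
3^{-n}V(s)\leq\int_s^{3s}A\leq2\cdot3^{n-1}sA(s).
\]
Integrating (\ref{AV}) shows that $V(Rs)/V(R)$ lies between $s^\delta$ and $s^n$, which gives (\ref{Ai}). By (\ref{LY}) and (\ref{Ai}), the integral in (\ref{logmoment}) is at most
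\[
C(n)\int_0^\infty|\log s|\,e^{-s^2/5}\max\{s^{\delta-1},s^{n-1}\}\,ds<\infty .
\]
\qed

\medskip
In the Blow Down Setup we embed all $M_i$ and $X$ isometrically in one proper metric space $Z$. This is done so that the base points converge, $M_i\to X$ locally in the Hausdorff sense, and $\nu_i\to\nu$ against $C_c(Z)$. We write $\Lip\phi$ for the Lipschitz constant of $\phi$, and
\[
\lip\phi(x)=\varlimsup_{z\to x}\frac{|\phi(z)-\phi(x)|}{d(x,z)} .
\]

\begin{theorem}[\cite{Cheeger}, \cite{CC1}, \cite{CC3}, \cite{AGS}]\label{thm calculus}
The space $X$ is proper and geodesic, and $\nu$ has full support. There is a Dirichlet form $\cE(\phi,\psi)=\int\langle\nabla\phi,\nabla\psi\rangle\,d\nu$, and the compactly supported Lipschitz functions are dense in its domain $H^1$. For Lipschitz $\phi$ one has $|\nabla\phi|=\lip\phi$ almost everywhere, and the chain rule holds. The semigroup $P_t=e^{t\Delta}$ of $\cE$ has a continuous symmetric kernel $p(x,z,t)$ of total mass one. For bounded $\phi$,
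\begin{equation}\label{BE}
\Lip(P_t\phi)\leq\min\big\{\Lip\phi,\ \|\phi\|_\infty/\sqrt{2t}\big\}.
\end{equation}
\end{theorem}

In particular $|\nabla r|=1$ almost everywhere. Put $p_t=p(o,\cdot,t)$. The next result is proved in Section 7 of \cite{Xu} for fixed $t$ and $n\geq3$. The form below is Theorem 3.3 of \cite{AHT}.

\begin{theorem}[\cite{Xu}, \cite{AHT}]\label{thm Xu}
If $x_i\in M_i$ converge to $x\in X$ and $t_i\to t>0$, then
\[
V(R_i)\,H(o,x_i,R_i^2t_i)\to p_t(x).
\]
\end{theorem}

Consequently $p_t$ satisfies (\ref{LY}) with $v$ in place of $V$. Since $p_t=P_{t/2}p_{t/2}$, it is Lipschitz and belongs to $H^1$.

\section{The convergence of spherical measures and averages}\label{S3}

On $M_i$ the area function is $A_i(s)=R_iA(R_is)/V(R_i)$, and the spherical measures are $m^i_s=m_{R_is}$.

\begin{lemma}\label{lem helly}
After passing to a subsequence, for every $s>0$ the numbers $A_i(s)$ converge to some $a(s)>0$, and the measures $m^i_s$ converge weakly to a probability measure $\sigma_s$ on $\{r=s\}\subset X$. Moreover
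\begin{equation}\label{disint}
\nu=\int_0^\infty\sigma_s\,a(s)\,ds,\qquad\delta v(s)\leq sa(s)\leq nv(s).
\end{equation}
\end{lemma}

\pf Choose a countable family of bounded Lipschitz functions $\phi\geq1$ on $Z$ that contains the constant $1$ and whose span is dense in $C(K)$ for each compact $K\subset Z$. Take $\phi$ in this family and put $L=\Lip\phi$. Along a unit speed geodesic of $M_i$, the function $e^{-Ls}\phi$ is nonincreasing. By (\ref{bishop}), so is
\[
s\mapsto e^{-Ls}s^{1-n}A_i(s)\int\phi\,dm_s^i .
\]
These functions are locally uniformly bounded by (\ref{Ai}). By Helly's selection theorem and a diagonal argument, along a subsequence they converge for every $s>0$ and every $\phi$ in the family. This gives $a(s)$ and $\sigma_s$. Then (\ref{disint}) follows from (\ref{AV}), (\ref{Ai}) and dominated convergence.
\qed

\medskip
From now on this subsequence is part of the Blow Down Setup. Define
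\[
\Pi\phi(s)=\int\phi\,d\sigma_s .
\]
We identify a function $h$ on $[0,\infty)$ with the function $h\circ r$ on $X$, and call such functions \textbf{radial}. Thus $\Pi$ is the conditional expectation given $r$. On $L^2(\nu)$ it is the orthogonal projection onto the radial functions. For bounded $f$, we have $\Pi f=0$ almost everywhere if and only if $\int_{\{r\leq s\}}f\,d\nu=0$ for all $s$.

\begin{lemma}\label{lem lip}
If a Lipschitz function $\phi$ on $X$ agrees almost everywhere with a radial function, then $\phi=h\circ r$ everywhere, with $h$ Lipschitz.
\end{lemma}

\pf Let $\psi\geq0$ be $L$-Lipschitz on $Z$, and let $s<s'$. On $M_i$ we have
\[
\psi(\gamma_\theta(s'))\leq\psi(\gamma_\theta(s))+L(s'-s),\qquad\cJ(s',\theta)\leq(s'/s)^{n-1}\cJ(s,\theta).
\]
Integrating in $\theta$ and letting $i\to\infty$ gives
\begin{equation}\label{dom}
\Pi\psi(s')\leq L(s'-s)+\Big(\frac{s'}s\Big)^{n-1}\frac{a(s)}{a(s')}\,\Pi\psi(s).
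\end{equation}
Extend $\phi$ to $Z$ with the same Lipschitz constant $L$. For $s$ in a set $S$ of full measure, $\phi$ equals a constant $h(s)$ almost everywhere for $\sigma_s$. For $s<s'$ in $S$, apply (\ref{dom}) to $\psi=|\phi-h(s)|$. We get $|h(s')-h(s)|\leq L(s'-s)$. So $h$ extends to a Lipschitz function. Finally $\phi=h\circ r$ everywhere, because $\nu$ has full support.
\qed

\medskip
For a uniformly bounded sequence $f_i\in L^\infty(M)$, we write $f_i\rightharpoonup f_\infty\in L^\infty(X)$ if
\[
\int_{M_i}\phi f_i\,d\nu_i\to\int_X\phi f_\infty\,d\nu\qquad\text{for all }\phi\in C_c(Z).
\]

\begin{lemma}\label{lem weak}
Every uniformly bounded sequence has a subsequence that converges in this sense, and every $f_\infty\in L^\infty(X)$ is such a limit. If $f_i\rightharpoonup f_\infty$, then
\begin{equation}\label{conv}
\cA f_i(R_is)\to\frac1{v(s)}\int_{\{r\leq s\}}f_\infty\,d\nu,\qquad\cH f_i(R_i^2t)\to\int_Xp_tf_\infty\,d\nu
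\end{equation}
for all $s,t>0$. The second convergence is locally uniform in $t$.
\end{lemma}

\pf If $|f_i|\leq K$, the measures $f_i\nu_i$ have a weak limit point, and it lies between $-K\nu$ and $K\nu$. This gives the first assertion.

Given $f_\infty$, choose $\phi_j\in C_c(Z)$ with $|\phi_j|\leq\|f_\infty\|_\infty$ and $\phi_j\to f_\infty$ in $L^1_{loc}(\nu)$. For fixed $j$ we have $\phi_j|_{M_i}\rightharpoonup\phi_j$. A diagonal sequence then converges to $f_\infty$.

The first limit in (\ref{conv}) holds because spheres are $\nu$-null. For the second, let $t_i\to t>0$ and extend $p_t$ continuously to $Z$. By Theorem \ref{thm Xu}, the difference $V(R_i)H(o,\cdot,R_i^2t_i)-p_t$ tends to zero uniformly on bounded subsets of $M_i$. By (\ref{LY}) and (\ref{Ai}), the mass of the kernel outside a large ball of $M_i$ is small uniformly in $i$. Hence $\cH f_i(R_i^2t_i)\to\int p_tf_\infty\,d\nu$.
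\qed

\section{The reduction to tangent cones at infinity}\label{S4}

For a tangent cone $X$ put
\[
\mathscr N(X)=\Big\{f\in L^\infty(X):\ \int_Xp_tf\,d\nu=0\ \text{ for all }t>0\Big\}.
\]

\begin{theorem}\label{reduction}
\begin{enumerate}
\item $M$ has Property (A) if and only if, on every tangent cone at infinity, $p_t$ is radial for all $t>0$.
\item $M$ has Property (T) if and only if, on every tangent cone at infinity, $\Pi f=0$ for all $f\in\mathscr N(X)$.
\end{enumerate}
If (A) fails, there is a bounded smooth $f$ such that $\cA f\to0$ and $\cH f$ has no limit. If (T) fails, there is a bounded smooth $f$ such that $\cH f\to0$ and $\cA f$ has no limit.
\end{theorem}

\pf Both averages preserve constants, so we may take $\ell=0$. Both tend to zero on $L^1(M)$, since $V(s)\to\infty$. Every bounded function differs from a bounded smooth one by an integrable function. It is therefore enough to construct measurable examples.

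\smallskip
\emph{Sufficiency.} Let $f\in L^\infty(M)$ and $R_i\to\infty$. Along a subsequence we have a tangent cone $X$ and $f\rightharpoonup f_\infty$.

If $\cA f\to0$, then $\Pi f_\infty=0$ by (\ref{conv}). If $p_1$ is radial, it follows that $\cH f(R_i^2)\to\int p_1f_\infty\,d\nu=0$.

If $\cH f\to0$, then $f_\infty\in\mathscr N(X)$ by (\ref{conv}). If this forces $\Pi f_\infty=0$, it follows that $\cA f(R_i)\to0$.

The sequence $R_i$ was arbitrary, so both conditions are sufficient.

\smallskip
\emph{Necessity in (1).} Suppose $p_\tau\neq\Pi p_\tau$ on some $X$. Since $\nu(\{o\})=0$, there is $\phi\in C_c(Z\setminus\{o\})$ with
\[
c:=\int_Xp_\tau(\phi-\Pi\phi)\,d\nu=\int_X(p_\tau-\Pi p_\tau)\phi\,d\nu\neq0 .
\]
On $M_i$ let $f_i=\phi-\Pi_i\phi$, where $\Pi_i\phi(s)=\int\phi\,dm_s^i$. Then $\cA f_i\equiv0$. For a fixed $K$ and large $i$, the function $f_i$ is supported in $\{R_i/K\leq r\leq KR_i\}\subset M$. For $\psi\in C_c(Z)$, Lemma \ref{lem helly} and dominated convergence give
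\[
\int\psi\,\Pi_i\phi\,d\nu_i=\int_0^\infty\Pi_i\psi\,\Pi_i\phi\,A_i\,ds\longrightarrow\int\psi\,\Pi\phi\,d\nu .
\]
Thus $f_i\rightharpoonup\phi-\Pi\phi$.

Pass to a subsequence with $R_{i+1}\geq2^iK^2R_i$, and put $f=\sum_if_i$. The supports are disjoint, so $f$ is bounded and $\cA f\equiv0$. On $M_i$, the terms $f_j$ with $j\neq i$ are supported either in a ball whose radius tends to $0$ or outside a ball whose radius tends to $\infty$. Hence $f\rightharpoonup\phi-\Pi\phi$, and $\cH f(\tau R_i^2)\to c$.

On the other hand, for $t=R_iR_{i+1}$ the quantity $|\log(r/\sqrt t)|$ tends to infinity uniformly on the support of $f$. So $\cH f(R_iR_{i+1})\to0$ by (\ref{logmoment}), and $\cH f$ has no limit.

\smallskip
\emph{Necessity in (2).} Suppose $f_\infty\in\mathscr N(X)$ and $\int_{\{r\leq s_0\}}f_\infty\,d\nu\neq0$ for some $s_0$. We may assume that $f_i\rightharpoonup f_\infty$ with $|f_i|\leq1$. By Lemma \ref{lem weak}, $\cH f_i(R_i^2t)\to0$ locally uniformly in $t$. Put $L_i=2^i$. We can then choose a subsequence inductively, and relabel it, so that
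\begin{gather}
|\cH f_i(t)|\leq2^{-i}\quad\text{whenever }|\log(\sqrt t/R_i)|\leq L_i,\label{small}\\
R_ie^{-L_i}\geq2^iR_{i-1}e^{L_{i-1}} .\label{gaps}
\end{gather}
Define
\[
\chi_i(s)=\Big(1-\frac{|\log(s/R_i)|}{L_i}\Big)_+,\qquad f=\sum_i\chi_i(r)f_i .
\]
By (\ref{gaps}) the supports are disjoint, so $|f|\leq1$. We have $|\chi_i(r)-\chi_i(\sqrt t)|\leq L_i^{-1}|\log(r/\sqrt t)|$. Therefore (\ref{logmoment}) and (\ref{small}) give, for \emph{every} $t>0$,
\[
\big|\cH(\chi_i(r)f_i)(t)\big|\leq\chi_i(\sqrt t)\,|\cH f_i(t)|+\frac{C(n)}{L_i}\leq C(n)2^{-i}.
\]
Each $\chi_i(r)f_i$ is integrable, so each term of the series for $\cH f(t)$ tends to zero as $t\to\infty$. By dominated convergence, $\cH f(t)\to0$.

For any fixed $K$ and large $i$, we have $f=\chi_i(r)f_i$ on $\{R_i/K\leq r\leq KR_i\}$, and $\chi_i(r)\to1$ uniformly there. Hence $f\rightharpoonup f_\infty$, and $\cA f(s_0R_i)$ has a nonzero limit. Finally, (\ref{gaps}) and (\ref{AV}) give $|\cA f(R_ie^{-L_i})|\leq2^{-i\delta}$. So $\cA f$ has no limit.
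\qed

\section{Analysis on tangent cones with a radial heat kernel}\label{S5}

In this section $X$ is a fixed tangent cone at infinity. We first prove the uniqueness theorem that replaces the Tauberian argument. Its last step is a Phragm\'en--Lindel\"of argument of the kind used in inverse Sturm--Liouville theory; compare \cite{Benn}.

\begin{prop}\label{unique}
If $p_t$ is radial for all $t>0$, then $\mathscr N(X)=\{f\in L^\infty(X):\Pi f=0\}$.
\end{prop}

\pf The inclusion $\supset$ is clear. By Lemma \ref{lem lip}, $p_t=g_t\circ r$ with $g_t$ Lipschitz. Let $f\in\mathscr N(X)$ and $F=\Pi f$. Then
\begin{equation}\label{orth}
\int_0^\infty g_tF\,a\,ds=0\qquad(t>0),
\end{equation}
and we must show that $F=0$.

\smallskip
\emph{The one-dimensional semigroup.} Consider the form $\cE_1(\eta,\xi)=\int\eta'\xi'\,a\,ds$ on the compactly supported Lipschitz functions on $[0,\infty)$. By the chain rule and $|\nabla r|=1$, it is the restriction of $\cE$ to these radial functions. Its closure is a Dirichlet form on $L^2(a\,ds)$. Let $\mathcal L$ be its generator and $Q_t$ its semigroup, which is contractive on $L^1$ and on $L^\infty$.

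We have $\int(g_t^2+g_t'^2)\,a\,ds<\infty$, so cutting off shows that $g_t$ lies in the domain of $\cE_1$. The curve $t\mapsto g_t$ is $C^1$ in $L^2(a\,ds)$. Testing $\partial_tp_t=\Delta p_t$ with radial functions gives
\begin{equation}\label{1D}
\int\partial_tg_t\,\eta\,a\,ds=-\cE_1(g_t,\eta).
\end{equation}
Thus $\partial_tg_t=\mathcal Lg_t$, and hence $g_{t+\tau}=Q_tg_\tau$.

\smallskip
\emph{A Volterra equation.} For $\operatorname{Re}\zeta>0$ put $U_\zeta=\int_0^\infty e^{-\zeta t}Q_tF\,dt$. Then
\begin{equation}\label{halfplane}
\|U_\zeta\|_\infty\leq\|F\|_\infty/\operatorname{Re}\zeta .
\end{equation}
Define
\[
\cI h(s)=\int_0^s\frac1{a(\varrho)}\int_0^\varrho h(\tau)a(\tau)\,d\tau\,d\varrho .
\]
We claim that $U_\zeta$ is continuous on $[0,\infty)$ and that
\begin{equation}\label{volterra}
U_\zeta=U_\zeta(0)+\cI(\zeta U_\zeta-F).
\end{equation}
Suppose first that $F$ is any function in $L^2\cap L^\infty$. Then $\cE_1(U_\zeta,\eta)=\int(F-\zeta U_\zeta)\eta\,a\,ds$ for all test functions $\eta$. Letting $\eta$ approximate the indicator function of $[0,s]$, we get
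\[
a(s)U_\zeta'(s)=\int_0^s(\zeta U_\zeta-F)\,a\,d\tau\qquad\text{for almost every }s.
\]
By (\ref{disint}), this gives $|U'_\zeta(s)|\leq C(n,\zeta)\|F\|_\infty\,s$, and (\ref{volterra}) follows. For bounded $F$, apply this to $F\mathbf 1_{[0,j]}$. The resulting functions converge boundedly almost everywhere to $U_\zeta$. By the derivative bound they converge locally uniformly, which proves the claim.

By the Gaussian bound, the probability measures $g_\tau\,a\,ds$ converge weakly to the point mass at $0$ as $\tau\to0$. Using the symmetry of $Q_t$ and (\ref{orth}), we find
\[
U_\zeta(0)=\lim_{\tau\to0}\int g_\tau U_\zeta\,a\,ds=\lim_{\tau\to0}\int_0^\infty e^{-\zeta t}\int g_{t+\tau}F\,a\,ds\,dt=0 .
\]

\smallskip
\emph{Growth in $\zeta$.} For $k\geq1$, (\ref{disint}) gives
\[
\int_0^\varrho\tau^{2k}a(\tau)\,d\tau\leq nv(\varrho)\int_0^\varrho\tau^{2k-1}d\tau\leq\frac n\delta\cdot\frac{\varrho^{2k+1}a(\varrho)}{2k}.
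\]
For $k=0$ the left side is $v(\varrho)\leq\varrho a(\varrho)/\delta$. With $C=n/\delta$, we obtain
\[
\cI(s^{2k})\leq\frac{Cs^{2k+2}}{(k+1)^2}\quad(k\geq0),\qquad\text{and so}\qquad|\cI^kh(s)|\leq\|h\|_\infty\frac{(Cs^2)^k}{(k!)^2}.
\]
Iterating (\ref{volterra}) now yields
\[
U_\zeta(s)=-\sum_{k\geq0}\zeta^k\,\cI^{k+1}F(s).
\]
For fixed $s$, the right side is an entire function of $\zeta$, bounded by $Cs^2\|F\|_\infty e^{2s\sqrt{C|\zeta|}}$. By (\ref{halfplane}) it is bounded on $\{\operatorname{Re}\zeta\geq1\}$. Its order is less than one, so by the Phragm\'en--Lindel\"of theorem it is also bounded on $\{\operatorname{Re}\zeta\leq1\}$. It is therefore constant, and the constant is zero by (\ref{halfplane}). Hence $\cI F\equiv0$, and $F=0$ almost everywhere.
\qed

\medskip
Next we remove the heat kernel from the condition. In the proof, the derivative along rays is identified by perturbing $r$ to $r+\epsilon\phi$. This is the device of ``horizontal and vertical derivatives'' from \cite{AGS} and \cite{Gigli}. The facts about $W_1$ that we use can be found in \cite{Villani}.

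\begin{theorem}\label{geometry}
The following statements about $X$ are equivalent.
\begin{enumerate}
\item[(a)] $p_t$ is radial for all $t>0$.
\item[(b)] For every $\lambda>1$, we have $W_1(\sigma_s,\sigma_{\lambda s})=(\lambda-1)s$ for almost every $s$.
\item[(c)] $\nu$ splits in polar coordinates.
\end{enumerate}
\end{theorem}

\pf (a)$\Rightarrow$(b). The space $\mathscr N(X)$ is invariant under $P_\tau$, because $\int p_tP_\tau f\,d\nu=\int p_{t+\tau}f\,d\nu$. By Proposition \ref{unique}, $\Pi P_\tau(1-\Pi)=0$ on $L^2\cap L^\infty$, and hence on $L^2$. So $\Pi P_\tau=\Pi P_\tau\Pi$ is self-adjoint, which means that $\Pi$ commutes with $P_\tau$.

Let $\phi$ be compactly supported and $1$-Lipschitz, and put $\psi=P_\tau\phi$. By (\ref{BE}), $\psi$ is $1$-Lipschitz and $\Pi\psi=P_\tau\Pi\phi$ is Lipschitz. By Lemma \ref{lem lip}, $\Pi\psi=h\circ r$ with $h$ Lipschitz. Since $\Delta\Pi\psi=\Pi\Delta\psi$, for every compactly supported Lipschitz function $\eta$ on $[0,\infty)$ we have
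\[
\int h'\eta'\,a\,ds=\cE(\Pi\psi,\eta\circ r)=\cE(\psi,\eta\circ r)=\int\Pi\langle\nabla\psi,\nabla r\rangle\,\eta'\,a\,ds .
\]
Here $\eta'$ is an arbitrary bounded function with compact support. Therefore $h'=\Pi\langle\nabla\psi,\nabla r\rangle$, and $|h'|\leq1$. Letting $\tau\to0$, we see that $\Pi\phi$ agrees almost everywhere with a $1$-Lipschitz function of $s$.

Up to an additive constant, every $1$-Lipschitz function on a ball is the restriction of such a $\phi$. Apply the above to a countable family of functions $\phi$ whose restrictions are dense, modulo constants, in the $1$-Lipschitz functions on each ball. By Kantorovich duality there is a set $S$ of full measure with
\begin{equation}\label{iso}
W_1(\sigma_s,\sigma_{s'})=|s-s'|\qquad(s,s'\in S).
\end{equation}
Here the inequality $\geq$ follows by testing with $r$. This implies (b).

\smallskip
(b)$\Rightarrow$(c). By Fubini's theorem, the equality in (\ref{iso}) holds for almost every pair $(s,s')$. Let $S$ be the set of $s$ for which it holds for almost every $s'$. For two points of $S$, choose an intermediate point that is good for both. The triangle inequality then gives (\ref{iso}) on $S$.

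Thus $s\mapsto\sigma_s$ extends from $S$ to a $W_1$-isometric curve $\tilde\sigma_s$, $s\geq0$, with $\tilde\sigma_s$ concentrated on $\{r=s\}$. Fix $k$, and glue optimal couplings of the consecutive measures $\tilde\sigma_{j2^{-k}}$, $j\geq0$. We obtain a random sequence $(x_j)$ with $r(x_j)=j2^{-k}$. The distance $d(x_j,x_{j+1})$ is at least $2^{-k}$ and has mean $2^{-k}$, so it equals $2^{-k}$ almost surely. Joining consecutive points by minimal geodesics therefore produces a ray.

The map $\gamma\mapsto(\gamma(j2^{-k}))_j$ is continuous from the compact space $\mathscr R$ onto the set of such sequences. So the law of $(x_j)$ lifts to a probability measure $\mathbf q_k$ on $\mathscr R$. Let $\mathbf q$ be a weak limit point of the $\mathbf q_k$. Under $\mathbf q$, the point $\gamma(s)$ has law $\tilde\sigma_s$ for dyadic $s$, and by continuity for all $s$. Together with (\ref{disint}), this is (c).

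\smallskip
(c)$\Rightarrow$(a). By uniqueness of the disintegration, $\gamma(s)$ has law $\sigma_s$ under $\mathbf q$ for almost every $s$. Let $\phi$ be Lipschitz with compact support. Then $h(s)=\int\phi(\gamma(s))\,d\mathbf q$ is a Lipschitz representative of $\Pi\phi$.

Along a ray, the derivative of $r+\epsilon\phi$ is at most $\lip(r+\epsilon\phi)$. Integrate this in $\mathbf q$ and use Theorem \ref{thm calculus}. For each $\epsilon\in\R$ and almost every $s$, we get
\[
1+\epsilon h'\leq\Pi|\nabla(r+\epsilon\phi)|\leq1+\epsilon\,\Pi\langle\nabla r,\nabla\phi\rangle+\frac{\epsilon^2}2(\Lip\phi)^2 .
\]
Letting $\epsilon\to0$ from both sides gives $(\Pi\phi)'=\Pi\langle\nabla r,\nabla\phi\rangle$.

It follows that $\cE(\Pi\phi,\Pi\phi)\leq\cE(\phi,\phi)$. For two such functions $\phi$ and $\psi$, it also follows that
\[
\cE(\Pi\phi,\psi)=\int(\Pi\phi)'(\Pi\psi)'\,a\,ds=\cE(\phi,\Pi\psi).
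\]
By density, $\Pi$ preserves $H^1$ and is symmetric for $\cE$. So it commutes with $\Delta$ and with $P_t$. Therefore
\[
p_t=\lim_{\epsilon\to0}P_t\big(v(\epsilon)^{-1}\mathbf 1_{\{r\leq\epsilon\}}\big)
\]
is radial.
\qed

\section{Manifolds on which the stabilization criterion holds}\label{S6}

\noindent{\it\textbf{Proof of Theorem \ref{main}}:}~
Statements (2) and (3) are equivalent by Theorems \ref{reduction} and \ref{geometry}. If (2) holds, then $p_t$ is radial on every tangent cone. Proposition \ref{unique} and Theorem \ref{reduction} then give Property (T). So (1) and (2) are equivalent.

For (4), put
\[
D(s,\lambda)=s^{-1}W_1(m_s,m_{\lambda s})-(\lambda-1)\in[0,2].
\]
Statement (4) says that $\int_0^1D(Rs,\lambda)\,ds\to0$ as $R\to\infty$. In the Blow Down Setup, Lemma \ref{lem helly} gives
\[
D(R_is,\lambda)\to s^{-1}W_1(\sigma_s,\sigma_{\lambda s})-(\lambda-1)\qquad\text{for every }s>0 .
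\]
If every tangent cone satisfies (b) of Theorem \ref{geometry}, then (4) follows by dominated convergence, since every sequence $R_i\to\infty$ has a convergent subsequence. Conversely, applying (4) with $R=jR_i$ for $j=1,2,\dots$ shows that (b) holds on every tangent cone. So (3) and (4) are equivalent.
\qed

\bigskip
\noindent{\it\textbf{Proof of Corollary \ref{cor1}}:}~
(1). The functions $\alpha(s)=s^{1-n}A(s)$ and $\beta(s)=ns^{-n}V(s)$ are nonincreasing, and $\alpha\leq\beta$. Also
\[
\beta(2s)\leq2^{-n}\beta(s)+(1-2^{-n})\alpha(s).
\]
The hypothesis says that $\beta(2s)/\beta(s)\to1$. Hence $\alpha/\beta\to1$, and $\vartheta(s):=\alpha(\lambda s)/\alpha(s)\to1$ for each $\lambda>1$. By (\ref{bishop}),
\[
\frac{\cJ(s,\theta)}{A(s)}\geq\vartheta(s)\,\frac{\cJ(\lambda s,\theta)}{A(\lambda s)} .
\]
So a fraction $\vartheta(s)$ of the mass can be moved from $m_{\lambda s}$ to $m_s$ along radial geodesics. The remaining mass travels a distance of at most $(\lambda+1)s$. Thus $D(s,\lambda)\leq2(1-\vartheta(s))\to0$, and Theorem \ref{main} applies.

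(2). Here all the mass can be moved radially, so $D\equiv0$.

(3). By (1), we may assume that the volume growth is not maximal. Since the curvature is nonnegative, the tangent cone is a metric cone with vertex $o$, and it has dimension one (see Chapter 10 of \cite{BBI}). If it is a half-line with endpoint $o$, we take $\mathbf q$ to be the point mass on its only ray. If it is a line, then $M$ contains a line by Toponogov's theorem, so $M$ is a flat cylinder. Then $\nu$ is a multiple of Lebesgue measure, which splits in polar coordinates.
\qed

\bigskip
\noindent{\it\textbf{Proof of Corollary \ref{cor2}}:}~
The tangent cones of $N\times\R$ are the products $Y\times\R$, where $Y$ is a tangent cone of $N$. Their measures are multiples of the product measures.

Suppose that the measure of $Y$ splits in polar coordinates, with $v(s)=s^\kappa$. Consider the rays
\[
s\mapsto(\gamma(s\cos\alpha),\,s\sin\alpha),\qquad|\alpha|<\pi/2 .
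\]
In terms of these rays, the product measure is a multiple of $s^\kappa ds\,(\cos\alpha)^{\kappa-1}d\alpha\,d\mathbf q(\gamma)$. So it splits as well.

Conversely, suppose that $N\times\R$ has Property (A). By Theorem \ref{thm Xu}, the heat kernel of $Y\times\R$ from the base point is a constant multiple of $p_t^Y(x)\,t^{-1/2}e^{-y^2/4t}$. By Theorem \ref{reduction} and Lemma \ref{lem lip}, it takes the same value at $(x,0)$ and at $(o,r(x))$. Hence
\[
p_t^Y=c(t)e^{-r^2/4t}.
\]
So the measure of $Y$ splits, by Theorem \ref{geometry}. Substituting this kernel in (\ref{1D}) gives $(sa)'=\kappa a$ in the sense of distributions, where $\kappa=-2tc'(t)/c(t)$. Therefore $v(s)=s^\kappa$.
\qed

\section{Example on which both halves of the criterion fail}\label{S7}

We prove Theorem \ref{example} in three steps. The manifold is $M=\Sigma\times\R^{n-2}$, where $\Sigma$ is a surface of revolution. We use polar coordinates $(x,\theta)$ on $\Sigma$ and Euclidean coordinates $y$ on $\R^{n-2}$. The base point $o$ is given by $x=0$, $y=0$.

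\subsection{Step (I): the metric and one of its tangent cones}
Let $R_0=1$. Choose $R_k\geq4^kR_{k-1}$ so large that $\omega\geq4^k$ on $[R_k,\infty)$. Let $w$ be a smooth concave function with $w(x)=x$ on $[0,R_1]$ and
\[
w'=2^{-k}\quad\text{on }[R_k+1,R_{k+1}],\qquad k\geq1 .
\]
Then $\Sigma=(\R^2,dx^2+w(x)^2d\theta^2)$ is smooth and complete, with curvature $-w''/w\geq0$. So $M$ has nonnegative sectional curvature.

For $x\leq R_{k+1}$ we have $w(x)\geq2^{-k}x$. Hence $V(s)\geq c(n)2^{-k}s^n$ on $[R_k,R_{k+1}]$. This gives $V(s)\geq s^n/\omega(s)$ for large $s$.

Put $w_k(x)=2^{k-1}R_k^{-1}w(R_kx)$. Then $w_k'=1$ on $[(R_{k-1}+1)/R_k,\,1]$, and $w_k'=1/2$ on $[1+1/R_k,\,R_{k+1}/R_k]$. Also $w_k((R_{k-1}+1)/R_k)\leq2^{-k}$. Therefore, locally uniformly,
\[
w_k(x)\to w_\infty(x)=x-\tfrac12(x-1)_+ .
\]
Blow down by $R_k$. On bounded sets the circles of $\Sigma$ have rescaled length $O(2^{-k})$. So the maps $(x,\theta,y)\mapsto(x/R_k,y/R_k)$ are Gromov--Hausdorff approximations to the Euclidean half-space
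\[
X=[0,\infty)\times\R^{n-2},\qquad\text{with}\quad\nu=c\,w_\infty(x)\,dx\,dy
\]
for some $c>0$.

\subsection{Step (II): an element of $\mathscr N(X)$}
Let $\varphi_k$ solve
\[
(w_k\varphi_k')'=-w_k\varphi_k,\qquad\varphi_k(0)=1,\qquad\varphi_k'(0)=0 .
\]
Near $x=0$ it is the Bessel function $J_0$. Since
\[
(\varphi_k^2+\varphi_k'^2)'=-2\frac{w_k'}{w_k}\varphi_k'^2\leq0,
\]
we have $|\varphi_k|\leq1$ and $|\varphi_k'|\leq1$. The function
\[
f_k=\varphi_k(x/R_k)-\cos(y_1/R_k)
\]
is smooth and bounded on $M$. It satisfies $\Delta f_k=-R_k^{-2}f_k$ and $f_k(o)=0$. The bounded solution of the heat equation with initial value $f_k$ is thus $e^{-t/R_k^2}f_k$. Hence $\cH f_k\equiv0$.

A subsequence of $\varphi_k$ converges locally uniformly to a function $\varphi$. Because $w_k$ is increasing, $w_k(\varrho)^{-1}\int_0^\varrho w_k\leq\varrho$. So we may pass to the limit in the integrated equation and obtain
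\begin{equation}\label{phi}
\varphi(x)=1-\int_0^x\frac1{w_\infty(\varrho)}\int_0^\varrho w_\infty(\tau)\varphi(\tau)\,d\tau\,d\varrho .
\end{equation}
It follows that $f_k\rightharpoonup f_\infty=\varphi(x)-\cos y_1$. By Lemma \ref{lem weak}, $f_\infty\in\mathscr N(X)$.

\subsection{Step (III): a ball on which its average is not zero}
The solution of (\ref{phi}) is unique, so $\varphi=J_0$ on $[0,1]$. Also $\varphi'$ is Lipschitz near $x=1$. Hence $\varphi-J_0=O\big((x-1)_+^2\big)$ near $x=1$.

Put $f^0=J_0(x)-\cos y_1$. Regard $f^0$ as a function on the flat space $\R^2\times\R^{n-2}$, with $x$ the radius in $\R^2$. It solves $\Delta f^0=-f^0$ and vanishes at the origin. By the mean value property for this equation, its integral over every ball about the origin is zero. That is,
\[
\int_{\{r\leq s\}}f^0\,x\,dx\,dy=0\qquad(s>0).
\]
The difference
\[
f_\infty w_\infty-f^0x=(\varphi-J_0)w_\infty-\tfrac12(x-1)_+f^0
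\]
vanishes for $x\leq1$. As $\epsilon\to0$, the cap $\{x>1,\ r\leq1+\epsilon\}$ shrinks to the point $(1,0)$. On this cap the difference therefore equals
\[
(x-1)\Big(\frac{1-J_0(1)}2+o(1)\Big),
\]
where the error is uniform. Since $J_0(1)<1$, we conclude that
\[
\int_{\{r\leq1+\epsilon\}}f_\infty\,d\nu>0\qquad\text{for small }\epsilon>0 .
\]

Thus $f_\infty\in\mathscr N(X)$ and $\Pi f_\infty\neq0$. By Theorem \ref{reduction}, Property (T) fails on $M$. By Theorem \ref{main}, Property (A) fails as well. The last assertion of Theorem \ref{reduction} provides the two functions in Theorem \ref{example}, and the proof is complete.
\qed

\end{document}
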